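\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthma}{Main Theorem A}
\newtheorem*{mainthmb}{Main Theorem B}
\newtheorem*{mainthmc}{Main Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DB}[1]{\underline{\Omega}^0_{#1}}
\DeclareMathOperator{\Hom}{Hom}
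\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title[A short proof of the Bhatt--Ma--Schwede theorem]{A short proof of the Bhatt--Ma--Schwede theorem on truncated dualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m,k)$ be an $F$-injective or Du~Bois local ring whose local cohomology has finite length in degrees below $j$. Bhatt, Ma and Schwede showed that $\tau^{<j}\bR\Gamma_\m(R)$ is quasi-isomorphic to a complex of $k$-vector spaces. We give a simpler proof of this theorem and of its two refinements. In characteristic $p$, the Artin--Rees lemma replaces the passage to perfect rings. In characteristic zero, a short argument with one general hypersurface and Deligne's Hodge theory of smooth varieties replaces the torsion-freeness theorem of Ambro and Fujino.
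\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the following theorem of Bhatt, Ma and Schwede \cite{BMS}.

\begin{mainthma}[Theorems \ref{thm:Ap} and \ref{thm:A0}]
Let $(R,\m,k)$ be a Noetherian local ring and $j$ an integer, with $H^i_\m(R)$ of finite length whenever $i<j$. Assume that $R$ is either
\begin{enumerate}
\item $F$-injective of characteristic $p>0$, or
\item Du~Bois and essentially of finite type over a field of characteristic zero.
\end{enumerate}
Then $\tau^{<j}\bR\Gamma_\m(R)$ is isomorphic in $D(R)$ to a complex of $k$-vector spaces, and hence to the direct sum of its shifted cohomology modules. If $R$ has a dualizing complex, the same is true of $\tau_{>-j}\omega_R^\bullet$.
\end{mainthma}

When $j=\dim R$, Schenzel's criterion \cite{Schenzel} shows that $R$ is Buchsbaum. This consequence was first obtained by Ma \cite{Ma} in characteristic $p$ (see also \cite{QS}), and by Ishida \cite{Ishida} for normal isolated singularities in characteristic zero.

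Two refinements in \cite{BMS} also take the top local cohomology into account, and our arguments cover both. In characteristic $p$, with $d=\dim R$, the $*$-truncation is defined by the triangle
\[
\tau^{<d,*}\bR\Gamma_\m(R)\to \bR\Gamma_\m(R)\to \big(H^d_\m(R)/0^*_{H^d_\m(R)}\big)[-d]\xrightarrow{+1},
\]
where $0^*$ is the tight closure of zero.

\begin{mainthmb}[Theorem \ref{thm:B}]
If an excellent equidimensional local ring $(R,\m,k)$ is $F$-injective and its punctured spectrum is $F$-rational, then $\tau^{<d,*}\bR\Gamma_\m(R)$ is isomorphic in $D(R)$ to a complex of $k$-vector spaces.
\end{mainthmb}

The refinement in characteristic zero does not require $R$ to be Du~Bois. A resolution of singularities $\kappa:W\to\Spec R$ gives a map $\DB{R}\to\bR\kappa_*\cO_W$. Define $C$ by completing its Grothendieck dual to a triangle
\[
\bR\kappa_*\omega_W^\bullet\to\bR\Hom_R(\DB{R},\omega_R^\bullet)\to C\xrightarrow{+1}.
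\]

\begin{mainthmc}[Theorem \ref{thm:C}]
Let $(R,\m,k)$ be reduced and essentially of finite type over a field of characteristic zero. If $H^{-i}(C)$ has finite length for $0\le i<j$, then $\tau_{>-j}C$ is isomorphic in $D(R)$ to a complex of $k$-vector spaces. In particular, so is $C$ if all its cohomology has finite length.
\end{mainthmc}

\subsection{Earlier proofs}
As in \cite{BMS}, we look for a map to a complex of $k$-vector spaces that is injective on cohomology. In both characteristics we obtain it by reducing a suitable model modulo $\m$.

In characteristic $p$, the proof in \cite{BMS} forms a homotopy colimit over the perfection of $R$ and applies a Tor-independence result of Bhatt and Scholze \cite{BS}. A second proof of Main Theorem A, in \cite[\S3.1]{BMS}, assumes that $k$ is perfect. It combines the Artin--Rees lemma with a presentation of $R$ by a regular ring, local duality and a length count. We borrow the Artin--Rees step \cite[Lemma 3.8]{BMS}, but apply it to a free resolution of the truncated complex over $R$ itself. The other ingredients are then unnecessary, and $k$ can be arbitrary. For later work in this direction, including a generalization of Main Theorem B, see \cite{MQ,GMMQS}.

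In characteristic zero, we follow \cite{BMS} in working on a log resolution. There the dualizing sheaf is restricted to the \emph{reduced} fibre over $\m$, and the kernel is controlled by the torsion-freeness theorem of Ambro and Fujino \cite{AmbroQL,FujinoSLC}. The usual proof of that theorem passes through injectivity theorems with fractional boundaries, and so through cyclic covers of normal crossing pairs; see \cite{FujinoInj}. We restrict to the \emph{scheme-theoretic} fibre instead. A twist of the kernel is then a sheaf of logarithmic top forms, whose poles include a general hypersurface through the point. No fractional coefficient or covering appears, and the torsion-freeness we need can be proved directly from \cite{Deligne}. The idea of turning a torsion section into a global cohomology class by Serre vanishing goes back to Koll\'ar \cite{Kollar}.

\section{Preliminaries}

Rings are commutative and Noetherian, and dualizing complexes of local rings are normalized. We do not assume $F$-finiteness. We write SNC for ``reduced with simple normal crossings''. For a local ring $(R,\m,k)$, an object of $D(R)$ \emph{comes from $D(k)$} if it is isomorphic in $D(R)$ to a complex whose terms are killed by $\m$.

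If $\omega_R^\bullet$ exists, local duality identifies $\tau^{<j}\bR\Gamma_\m(R)$ with the Matlis dual of $\tau_{>-j}\omega_R^\bullet$. If either complex has finite length cohomology then both do, and each is the Matlis dual of the other. In that case one comes from $D(k)$ exactly when the other does. So it suffices to prove Main Theorem A for one of the two.

\begin{definition}[\cite{Fedder}]
In characteristic $p>0$, let $F^e_*$ be restriction of scalars along the $e$-th power of Frobenius. A local ring $(R,\m)$ is \emph{$F$-injective} if Frobenius acts injectively on every $H^i_\m(R)$.
\end{definition}

\begin{definition}[\cite{DuBois,KS}]
For $X$ essentially of finite type over a field of characteristic zero, let $\DB{X}$ be the zeroth graded piece of the Du~Bois complex. It is contravariant in $X$ and compatible with localization. One calls $X$ \emph{Du~Bois} if $\cO_X\to\DB{X}$ is an isomorphism in the derived category.
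\end{definition}

Du~Bois schemes are reduced, and SNC divisors are Du~Bois. We use Schwede's description of $\DB{X}$ (\cite{Schwede}, \cite[Theorem 6.4]{KS}), which serves as the definition in \cite{BMS}. Let $X\subsetneq\PP^n$ be reduced and closed. Let $\pi:Y\to\PP^n$ be a birational morphism from a smooth projective variety, such that $\pi$ is an isomorphism outside $X$ and $D=\pi^{-1}(X)_{\mathrm{red}}$ is an SNC divisor. Then the natural map $\DB{X}\to\bR\pi_*\cO_D$ is an isomorphism in $D(X)$. Grothendieck duality for $D\to X$ and adjunction give
\begin{equation}\label{eq:dual}
\bR\mathcal{H}om_X(\DB{X},\omega_X^\bullet)\simeq\bR\pi_*\big(\omega_Y(D)|_D\big)[n-1]\quad\text{in }D(X).
\end{equation}

The next lemma is \cite[Lemma 2.4]{BMS}, the dual of a statement in \cite{SV}. We recall its proof.

\begin{lemma}\label{lem:split}
Let $(R,\m,k)$ be local and let $K\to L$ be a map in $D(R)$ that is injective on cohomology. If $L$ comes from $D(k)$, so does $K$.
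\end{lemma}

\begin{proof}
As $k$ is a field, $L\simeq\bigoplus_iH^i(L)[-i]$ and each inclusion $H^i(K)\subseteq H^i(L)$ has a $k$-linear retraction. The resulting composite $K\to L\to\bigoplus_iH^i(K)[-i]$ is the identity on cohomology.
\end{proof}

\section{$F$-injective singularities}

Both theorems in characteristic $p$ follow from one lemma. It is the bounded Noetherian case of \cite[Lemma 3.3]{BMS}, with a new proof.

\begin{lemma}\label{lem:frob}
Let $(R,\m,k)$ be a local ring of characteristic $p>0$, and let $K\in D^b(R)$ have finite length cohomology. If some map $\phi:K\to F_*K$ is injective on cohomology, then $K$ comes from $D(k)$.
\end{lemma}

\begin{proof}
Represent $K$ by a bounded above complex $P$ of finitely generated free modules, and put $Q^i=P^i/dP^{i-1}$. The submodule $H^i(P)\subseteq Q^i$ has finite length, so the Artin--Rees lemma gives
\[
H^i(P)\cap\m^tQ^i=0\quad\text{for }t\gg0.
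\]
This intersection is the kernel of $H^i(P)\to H^i(P/\m^tP)$. Since only finitely many $H^i(P)$ are nonzero, we can fix one $t$ that works for all $i$. Choose $e$ with $p^e\ge t$. Both arrows in
\[
K\xrightarrow{\ \phi^e\ }F^e_*K\simeq F^e_*P\longrightarrow F^e_*(P/\m^tP)
\]
are injective on cohomology. An element $r\in\m$ acts on the last complex through $r^{p^e}\in\m^t$, hence by zero. Now apply Lemma \ref{lem:split}.
\end{proof}

\begin{theorem}\label{thm:Ap}
Let $(R,\m,k)$ be a local ring of characteristic $p>0$. Suppose that for each $i<j$ the module $H^i_\m(R)$ has finite length and Frobenius acts injectively on it. Then $\tau^{<j}\bR\Gamma_\m(R)$ comes from $D(k)$.
\end{theorem}

\begin{proof}
Represent $\bR\Gamma_\m(R)$ by the \v{C}ech complex $\check C$ on a system of parameters. Frobenius is a chain map $\check C\to F_*\check C$, and it preserves the subcomplex $K=\tau^{<j}\check C$. Lemma \ref{lem:frob} applies to $K$.
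\end{proof}

For Main Theorem B, recall that $\eta\in 0^*_{H^d_\m(R)}$ means that, for some $c$ outside every minimal prime, $cF^e(\eta)=0$ for all $e\gg0$. In particular, this submodule is stable under Frobenius.

\begin{theorem}\label{thm:B}
Let $(R,\m,k)$ be an excellent equidimensional $F$-injective local ring of dimension $d$, with $F$-rational punctured spectrum. Then $\tau^{<d,*}\bR\Gamma_\m(R)$ comes from $D(k)$.
\end{theorem}

\begin{proof}
For an excellent equidimensional local ring, $F$-rationality of the punctured spectrum is equivalent to the modules $H^i_\m(R)$, $i<d$, and $0^*_{H^d_\m(R)}$ all having finite length \cite[Theorem 1.1]{GN}. (This standard fact is used in \cite{BMS} as well.) The $*$-truncation is the subcomplex of $\check C$ obtained by replacing $\check C^d$ with the preimage of $0^*_{H^d_\m(R)}$. It is stable under Frobenius and its cohomology modules are those just listed, so Lemma \ref{lem:frob} applies.
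\end{proof}

\section{Du~Bois singularities}

We begin by stating what we use from Hodge theory. If $U$ is a smooth complex variety of dimension $n$, the inclusion $\omega_U[-n]\subseteq\Omega_U^\bullet$ gives a map $H^q(U,\omega_U)\to H^{n+q}(U,\CC)$ that commutes with restriction to open subsets. Let $\Fil$ denote the Hodge filtration.

\begin{theorem}[{Deligne \cite[2.3.5, 3.2.5, 3.2.13]{Deligne}}]\label{thm:deligne}
Let $Y$ be a smooth complex projective variety of dimension $n$, let $\Delta$ be an SNC divisor, and put $U=Y\setminus\Delta$.
\begin{enumerate}
\item The composite $H^q(Y,\omega_Y(\Delta))\to H^q(U,\omega_U)\to H^{n+q}(U,\CC)$ is injective, with image $\Fil^n$.
\item For a dense Zariski open $U'\subseteq U$, restriction $r:H^{n+q}(U,\CC)\to H^{n+q}(U',\CC)$ is strict, so that $\operatorname{im}(r)\cap\Fil^n=r(\Fil^n)$.
\end{enumerate}
\end{theorem}

The following consequence is known: it is the simplest case of \cite[Theorem 1.1]{FujinoInj}; see also \cite{EV,AmbroInj}. We deduce it from Theorem \ref{thm:deligne} by a diagram chase.

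\begin{lemma}\label{lem:hodge}
Let $S+B$ be an SNC divisor on a smooth projective variety $Y$ over a field of characteristic zero, and write $\omega_S(B)=\omega_Y(S+B)|_S$. Then $H^q(S,\omega_S(B))\to H^q(S\setminus B,\omega_S)$ is injective for every $q$.
\end{lemma}

\begin{proof}
The data descend to a finitely generated field, and coherent cohomology commutes with field extension, so we may work over $\CC$. Put $n=\dim Y$, $U=Y\setminus B$ and $U'=U\setminus S$. We use the cohomology sequences, on $Y$ and on $U$, of
\[
0\to\omega_Y(B)\to\omega_Y(S+B)\to\omega_S(B)\to0.
\]
Suppose $\alpha\in H^q(S,\omega_S(B))$ vanishes on $U$. Its image in $H^{q+1}(Y,\omega_Y(B))$ vanishes on $U$, so it is zero by Theorem \ref{thm:deligne}(1). Thus $\alpha$ lifts to some
\[
\beta\in H^q(Y,\omega_Y(S+B))=\Fil^nH^{n+q}(U',\CC).
\]
Since $\alpha|_U=0$, the class $\beta|_U$ comes from $H^q(U,\omega_U)$. Hence $\beta$, viewed in $H^{n+q}(U',\CC)$, comes from $H^{n+q}(U,\CC)$. By Theorem \ref{thm:deligne}(2) it comes from $\Fil^nH^{n+q}(U,\CC)=H^q(Y,\omega_Y(B))$. Therefore $\alpha=0$.
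\end{proof}

\begin{setting}\label{setting}
Work over a field of characteristic zero. Let $Z\subseteq X\subsetneq\PP^n$ be reduced closed subschemes, and let $\cI\subseteq\cO_{\PP^n}$ be the ideal of $Z$. Let $\pi:Y\to\PP^n$ be a birational morphism from a smooth projective variety, which is an isomorphism outside $X$, such that
\[
D=\pi^{-1}(X)_{\mathrm{red}}\ \text{is an SNC divisor}\qquad\text{and}\qquad \cI\cO_Y=\cO_Y(-G)
\]
for an effective divisor $G$. Such a $\pi$ exists by \cite{Hironaka}. We have $\Supp G\subseteq D$, but $G$ need not be reduced. Finally, let $T$ be any union of components of $D$, and put
\[
\cN=\omega_Y(D)|_T.
\]
\end{setting}

Main Theorem A needs only $T=D$. Here is the key step.

\begin{proposition}\label{prop:key}
In Setting \ref{setting}, for every $q$ the map $R^q\pi_*\cN\to R^q\pi_*(\cN/\cI\cN)$ is injective on local sections supported in $Z$.
\end{proposition}

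\begin{proof}
Let $\cK\subseteq R^q\pi_*(\cI\cN)$ be the coherent subsheaf of sections supported in $Z$. The first map in the exact sequence
\[
R^q\pi_*(\cI\cN)\to R^q\pi_*\cN\to R^q\pi_*(\cN/\cI\cN)
\]
is an isomorphism outside $Z$. So a section of the middle term that is supported in $Z$ and maps to zero lifts locally to $\cK$. It is therefore enough to show that $\cK=0$.

Let $S$ be the union of the components of $T$ not contained in $\Supp G$. A local equation of $G$ is a nonzerodivisor on $S$ and vanishes on the other components of the reduced scheme $T$. Its annihilator in $\cO_T$ is thus the ideal of $S$, and
\[
\cI\cN\cong\omega_Y(D-G)|_S.
\]

Choose $\ell>0$ so large that $\cI(\ell)$ and $\cK(\ell)$ are globally generated and none of the sheaves $R^b\pi_*(\cI\cN)(\ell)$ has higher cohomology. A general $h\in H^0(\PP^n,\cI(\ell))$ pulls back to a section with divisor $G+H$, where $H$ is a general member of a base point free system. By Bertini's theorem $D+H$ is SNC. Write $D+H=S+B$, so that $B$ contains $\Supp(G+H)$. Since $\pi^*\cO(\ell)\cong\cO_Y(G+H)$, we have
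\[
\cI\cN\otimes\pi^*\cO(\ell)\cong\omega_Y(D+H)|_S=\omega_S(B).
\]
By the choice of $\ell$, the Leray spectral sequence gives
\[
H^0(\PP^n,\cK(\ell))\subseteq H^0\big(\PP^n,R^q\pi_*\omega_S(B)\big)=H^q(S,\omega_S(B)).
\]

Let $\alpha$ be a global section of $\cK(\ell)$. It vanishes on $V=\{h\ne0\}$, because $V$ misses $Z$. As $V$ is affine, the corresponding class in $H^q(S,\omega_S(B))$ vanishes on $S\cap\pi^{-1}(V)$, and this open set contains $S\setminus B$. Lemma \ref{lem:hodge} gives $\alpha=0$. Since $\cK(\ell)$ is globally generated, $\cK=0$.
\end{proof}

\begin{corollary}\label{cor:local}
In Setting \ref{setting}, suppose that $Z$ is the closure of a point $x\in X$. Let $(R,\m,k)$ be the local ring of $X$ at $x$, and put $M=(\bR\pi_*\cN)_x\in D(R)$, the direct image being taken along $D\to X$. If $H^q(M)$ has finite length for all $q>a$, then $\tau_{>a}M$ comes from $D(k)$.
\end{corollary}

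\begin{proof}
Put $L=(\bR\pi_*(\cN/\cI\cN))_x\in D(R)$. Since $\cI R=\m$, the terms of a \v{C}ech complex computing $L$ are killed by $\m$. For $q>a$, every element of $H^q(M)$ is the germ of a section supported in $Z$. By Proposition \ref{prop:key}, the map $\tau_{>a}M\to\tau_{>a}L$ is injective on cohomology, and Lemma \ref{lem:split} applies.
\end{proof}

We can now finish the proof of Main Theorem A.

\begin{theorem}\label{thm:A0}
Let $(R,\m,k)$ be a Du~Bois local ring essentially of finite type over a field of characteristic zero. If $H^i_\m(R)$ has finite length for all $i<j$, then $\tau_{>-j}\omega_R^\bullet$ comes from $D(k)$.
\end{theorem}

\begin{proof}
Write $R=\cO_{X,x}$, with $X\subsetneq\PP^n$ reduced and closed and $x$ a point that need not be closed. Use Setting \ref{setting} with $Z=\overline{\{x\}}$ and $T=D$. Since $R$ is Du~Bois, \eqref{eq:dual} shows that $\omega_R^\bullet$ is a shift of $(\bR\pi_*\cN)_x$. By local duality $\tau_{>-j}\omega_R^\bullet$ has finite length cohomology, so Corollary \ref{cor:local} applies.
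\end{proof}

Main Theorem C is the same corollary for a smaller $T$. To identify $C$ we use the resolution chosen in the proof of \cite[Theorem 4.1]{BMS}.

\begin{theorem}\label{thm:C}
Let $(R,\m,k)$ be a reduced local ring essentially of finite type over a field of characteristic zero, and define $C$ as in the introduction. If $H^{-i}(C)$ has finite length for $0\le i<j$, then $\tau_{>-j}C$ comes from $D(k)$.
\end{theorem}

\begin{proof}
If $R$ is a field then $C=0$. Otherwise write $R=\cO_{X,x}$ as above, with every component of $X$ containing $x$. Then $Z=\overline{\{x\}}$ and $\Sigma=Z\cup\Sing X$ are nowhere dense in $X$. Principalize the ideals of $Z$ and $\Sigma$, and then take an embedded resolution of the strict transform of $X$. This gives $Y'\to\PP^n$, an isomorphism outside $\Sigma$, on which the strict transform $W$ of $X$ is smooth and has normal crossings with the SNC divisor over $\Sigma$. We may compute $C$ from $\kappa:W\to X$, because any two resolutions are dominated by a third and smooth varieties have rational singularities.

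Let $Y\to Y'$ be the blowup of $W$. We are now in Setting \ref{setting} with $D=D'+T$, where $D'$ is the preimage of $W$ and $T$ consists of the remaining components. As $D'$ is a projective bundle over each component of $W$, we have $\bR\pi_*\cO_{D'}\simeq\bR\kappa_*\cO_W$. By functoriality, $\DB{X}\to\bR\kappa_*\cO_W$ is identified with the restriction $\bR\pi_*\cO_D\to\bR\pi_*\cO_{D'}$. The dual of $0\to\cO_T(-D')\to\cO_D\to\cO_{D'}\to0$ is
\[
0\to\omega_{D'}\to\omega_D\to\cN\to0.
\]
Hence $C\simeq(\bR\pi_*\cN)_x[n-1-\dim Z]$. The fibre of $D$ over $x$ has dimension at most $n-1-\dim Z$, so $C$ has no cohomology in positive degrees. Thus $\tau_{>-j}C$ has finite length cohomology, and Corollary \ref{cor:local} applies.
\end{proof}

If $R$ is equidimensional of dimension $d$, then $\bR\kappa_*\omega_W^\bullet\simeq\kappa_*\omega_W[d]$ by Grauert--Riemenschneider vanishing, which gives the form of the triangle in the introduction of \cite{BMS}. If the punctured spectrum has rational singularities, then it is Du~Bois \cite{Kovacs}. In that case $C$ is supported at $\m$, and Theorem \ref{thm:C} applies to all of $C$.

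\section{Further questions}

Proposition \ref{prop:key} allows any $Z$, so it also says something when the cohomology does not have finite length. Let $X\subsetneq\PP^n$ be Du~Bois, and suppose that the cohomology of $\tau_{>-j}\omega_X^\bullet$ is supported in a reduced closed subscheme $Z$. The proposition gives a map from $\tau_{>-j}\omega_X^\bullet$ to a complex of $\cO_Z$-modules that is injective on cohomology. However, the retractions in Lemma \ref{lem:split} need not exist once $\dim Z>0$. We do not know the answer to the following question, which is related to the splitting question in \cite[\S5]{BMS}.

\begin{question}
In this situation, is $\tau_{>-j}\omega_X^\bullet$ locally isomorphic in $D(X)$ to a complex of $\cO_Z$-modules?
\end{question}

\end{document}
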